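\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\title{A Grid Construction of a Non-2-colorable $k$-uniform Hypergraph
with Few Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Gebauer's theorem on explicit non-2-colorable
$k$-uniform hypergraphs with $2^{k+o(k)}$ edges: take all subgrids of one
shape in a grid, and apply the pigeonhole principle once. The same proof
yields Kozik's stronger bound $2^{k+O(\sqrt{k\log k})}$, and a
three-dimensional version yields $2^{k+O(\sqrt{k})}$.
\end{abstract}

\section{Introduction}

Our aim is a short proof of the next statement.

\begin{theo}\label{theo:main}
Let $1\le l\le k$ be integers and put $t=\lceil k/l\rceil$. There is an
explicit non-2-colorable $k$-uniform hypergraph whose number of edges is at
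most
\[
g(k,l)=\binom{2l^2t}{l}\binom{2^lt}{t}.
\]
\end{theo}

\noindent
Two estimates describe the size of $g(k,l)$.

\begin{prop}\label{prop:size}
The following inequalities hold:
\[
g(k,l)\le m(k,l):=\binom{2l-1}{l}\,(2^lt)^l\,\binom{2^lt}{t}
\qquad\text{and}\qquad
g(k,l)\le 2^k(8ek)^l e^t .
\]
\end{prop}

\noindent
Here $m(k,l)$ is the number of edges in Gebauer's theorem
\cite[Theorem 1.1]{G09}, where $k/l$ is tacitly taken to be an integer. So the
first inequality gives that theorem for every $l$. (To have exactly $m(k,l)$
edges, add edges on new vertices.) The second inequality, with
$l=\lceil\sqrt{k/\log k}\,\rceil$, gives the theorem of Kozik \cite{K}.

\begin{coro}\label{coro:hypergraph}
There is an explicit non-2-colorable $k$-uniform hypergraph with at most
$2^{k+O(\sqrt{k\log k})}$ edges.
\end{coro}

\noindent
As in \cite{G09}, one may read the vertices as Boolean variables and replace
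each edge by two clauses, one asking for a true variable in the edge and one
asking for a false one. A monochromatic edge violates one of its two clauses.

\begin{coro}
There is an explicit unsatisfiable monotone $k$-CNF with at most
$2^{k+O(\sqrt{k\log k})}$ clauses.
\end{coro}

The closest earlier construction is Gebauer's own \cite{G09,G13}, which has
$2^{k+O(k^{2/3})}$ edges for the best $l$. We keep its rectangular array of
vertices and its row length $2^lt$. Her proof has two stages. It first selects
$l$ out of $2l-1$ rows with a common majority color, and then shifts these rows
cyclically at random to line up $t$ columns of that color. Kozik adds a third
stage, which thins out the shifts by means of expander-based hitting sets. We
use more rows instead. Then the choice of $l$ rows is enough to line up the
columns, and majority colors, shifts and expanders all disappear.

The count that shows this is the classical one of K\H{o}v\'ari, S\'os and
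Tur\'an \cite{KST}, and its two-color form is standard in bipartite Ramsey
theory \cite{I,T}. Our contribution is the observation that the subgrids of a
suitably unbalanced grid are few enough to serve as the edges; we have not seen
this in the literature.

As a supplement, on which nothing above depends, we iterate the count and
improve Corollary~\ref{coro:hypergraph}. For comparison, the non-constructive
bound of Erd\H{o}s \cite{E1} is $O(k^22^k)$.

\begin{theo}\label{theo:three}
There is an explicit non-2-colorable $k$-uniform hypergraph with at most
$2^{k+O(\sqrt{k})}$ edges.
\end{theo}

\section{Constructing the Hypergraph from a Grid}

A \emph{2-coloring} is any assignment of red and blue to the vertices. It is
enough to construct edges with at least $k$ vertices: cutting each edge down to
its first $k$ vertices, in a fixed order, keeps monochromatic edges
monochromatic and does not increase the number of edges.

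\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $h=l^2t$. The vertices are the cells of a grid with $2h$ rows and $2^lt$
columns. The edges are all sets $R\times C$, where $R$ is a set of $l$ rows and
$C$ is a set of $t$ columns. There are $g(k,l)$ edges, each of size $lt\ge k$.

Fix a 2-coloring. A column with $r$ red cells contains
$\binom{r}{l}+\binom{2h-r}{l}\ge 2\binom{h}{l}$ monochromatic sets of $l$
cells, since $r\mapsto\binom{r}{l}$ is convex on the nonnegative integers. Sort
these sets, from all columns, into $2\binom{2h}{l}$ classes according to their
color and the rows they occupy. Some class has size at least
\[
2^lt\,\frac{\binom{h}{l}}{\binom{2h}{l}}
\;>\;2^lt\left(\frac{h-l}{2h}\right)^{l}
\;=\;t\left(1-\frac{1}{lt}\right)^{l}
\;\ge\;t-1,
\]
where the last step is Bernoulli's inequality. So this class has at least $t$
members. They have the same color and occupy the same $l$ rows, so any $t$ of
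them together form a monochromatic edge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:size}]
From $l^l\le l(l+1)\cdots(2l-1)$ and $2l\le 2^l$ we get
\[
\binom{2l^2t}{l}\le\frac{l^l}{l!}\,(2lt)^l\le\binom{2l-1}{l}(2^lt)^l,
\]
which gives the first inequality. From $\binom{n}{r}\le(en/r)^r$ and
$lt<k+l\le 2k$ we get
\[
g(k,l)\le(2elt)^l\,e^t\,2^{lt}\le(4ek)^l\,e^t\,2^{k+l}=2^k(8ek)^le^t.
\qedhere
\]
\end{proof}

\section{Adding a Third Dimension}

This section serves only to prove Theorem \ref{theo:three}. Repeating the
K\H{o}v\'ari--S\'os--Tur\'an count one coordinate at a time goes back to
Erd\H{o}s \cite{E2}; Cooper, Fenner and Purewal \cite{CFP} do so for boxes of
side 2 in colored grids.

Let $F$ be a hypergraph with $|F|\ge1$ edges. Call $F$ \emph{$p$-rich} if every
2-coloring makes at least $2p|F|$ edges monochromatic. Let $F[n,t]$ be the
hypergraph on $V(F)\times\{1,\ldots,n\}$ whose edges are the sets $f\times C$,
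where $f$ is an edge of $F$ and $|C|=t$.

\begin{prop}\label{prop:rich}
If $F$ is $p$-rich and $pn\ge t\ge 1$, then $F[n,t]$ is non-2-colorable and
$(p-t/n)^t$-rich.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:three}]
Put $u=\lceil k^{1/4}\rceil$ and $t=\lceil k/u^2\rceil\le u^2$. Let $F_0$
consist of a single edge of size one, so that $F_0$ is $\frac12$-rich, and set
\[
F_1=F_0[8u^3,\,u],\qquad
F_2=F_1[4u^22^u,\,u],\qquad
F_3=F_2[2^{u^2+1}t,\,t].
\]
We apply Proposition \ref{prop:rich} three times. First, $F_1$ is
$2^{-u}(1-\frac1{4u})$-rich, because $(1-\frac1{4u^2})^u\ge1-\frac1{4u}$. Next,
$F_2$ is $2^{-u^2-1}$-rich, because $(1-\frac1{2u})^u\ge\frac12$. Finally,
$F_3$ is non-2-colorable. The hypothesis holds each time, as the three values
of $pn$ are $4u^3\ge u$, $4u^2-u\ge u$ and $t$. The edges of $F_3$ have size
$u^2t$, where $k\le u^2t<k+u^2$, and their number is at most
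\[
(8u^3)^u\,(4u^22^u)^u\,(e2^{u^2+1})^t=2^{u^2t+O(u^2)}=2^{k+O(\sqrt k)}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rich}]
Fix a 2-coloring of $F[n,t]$. For an edge $f$ of $F$ and a color $c$, let
$d(f,c)$ count the indices $j$ for which all of $f\times\{j\}$ has color $c$.
Since $F$ is $p$-rich, the mean of these $2|F|$ numbers is at least $pn\ge t$.
So one of them is at least $t$, which gives a monochromatic edge. Moreover, by
convexity of $x\mapsto\max(x-t,0)^t$, the number of monochromatic edges is
\begin{align*}
\sum_{f,c}\binom{d(f,c)}{t}
&\ge\sum_{f,c}\frac{\max(d(f,c)-t,0)^t}{t!}\\
&\ge 2|F|\,\frac{(pn-t)^t}{t!}
\ge 2\left(p-\frac tn\right)^t|F|\binom nt .
\end{align*}
As $F[n,t]$ has $|F|\binom nt$ edges, it is $(p-t/n)^t$-rich.
\end{proof}

\end{document}
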